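\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\title[Willmore minimizers with small isoperimetric ratio]
{A short proof of the asymptotics of Willmore minimizers
with small isoperimetric ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuwert and Li proved that spheres in $\R^3$ of least Willmore energy
degenerate, as their prescribed isoperimetric ratio tends to zero, to two
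copies of a round sphere joined by a catenoid. They also related the size of
the neck to the conformal scales and to the Lagrange multiplier. We give a
short proof of their theorem. It rests on a pointwise curvature bound
obtained by rescaling, and needs neither a bubble tree nor an
$\ve$-regularity theorem. It also gives the limiting value of the
multiplier divided by the radius of the neck.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\Sp^2\to\R^3$ be a smooth embedding with area $\mu(f)$ and enclosed
volume $\V(f)$. Its isoperimetric ratio and its Willmore energy are
\[
\sigma(f)=6\sqrt{\pi}\,\frac{\V(f)}{\mu(f)^{3/2}}\in(0,1]
\qquad\mbox{and}\qquad
\W(f)=\frac14\int_{\Sp^2}H^2\,d\mu_f .
\]
We write $\vec H=\Delta f=H\vec n$ with the exterior normal $\vec n$, so
that $H=-2$ on the unit sphere. For each $\sigma\in(0,1]$, Schygulla
\cite{Schy12} found a smooth embedding which minimizes $\W$ among those with
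ratio $\sigma$. If $\sigma<1$, then $H$ is not constant by Alexandrov's
theorem. Hence a minimizer satisfies $\delta\W(f)=\Lambda\,\delta\sigma(f)$
for a unique $\Lambda\in\R$. When $\mu(f)=1$ this equation reads
\begin{equation}\label{EL}
\Delta H+|A^\circ|^2H=\Lambda\,\big(12\sqrt{\pi}+3\sigma H\big).
\end{equation}

Schygulla also showed that the area measures of the minimizers subconverge
to twice that of a round sphere as $\sigma\to0$. Starting from this fact,
Kuwert and Li \cite[Thm.~1.1]{KL18} obtained the theorem below, of which we
give a new proof. We identify $\Sp^2$ with $\hat\C$ by stereographic
projection from the south pole, so the north pole is $z=0$.

\begin{thm}[Kuwert--Li]\label{main}
Let $f_k:\Sp^2\to\R^3$ be conformal parametrizations of minimizers with
ratios $\sigma_k\to0$ and multipliers $\Lambda_k$. One can pass to a
subsequence, reparametrize conformally, scale and translate, and choose
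positive numbers $r_k,t_k,\lambda_k\to0$, such that the following is true.
\begin{itemize}
\item[(1)] $\mu(f_k)=1$.
\item[(2)] $f_k\to f^0$ locally smoothly on $\hat\C\setminus\{0\}$, where
$f^0:\hat\C\to\R^3$ is a conformal immersion and $f^0(0)=0$.
\item[(3)] $f_k(r_kz)\to f^1(z)$ locally smoothly on $\C$, where $f^1$ is a
conformal immersion and $f^1(\infty)=0$.
\item[(4)] $f^0$ and $f^1$ are conformal diffeomorphisms from $\hat\C$ onto
one round sphere $\Sp$, whose area is $1/2$.
\item[(5)] $\lambda_k^{-1}f_k(t_kz)\to f^2(z)$ locally smoothly on
$\C\setminus\{0\}$, where $f^2$ is a conformal parametrization of a
catenoid. Its axis contains the origin and the center of $\Sp$.
\item[(6)] $\int|A_{f_k}|^2\,d\mu_{f_k}\to
\sum_{i=0}^2\int|A_{f^i}|^2\,d\mu_{f^i}$.
\item[(7)] $(\log t_k:\log\lambda_k:\log r_k)\to(1:1:2)$, and
$\Lambda_k/\lambda_k$ converges.
\end{itemize}
\end{thm}

With our choice of $\lambda_k$ the waist of the catenoid has radius one, and
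the proof shows in addition that
\begin{equation}\label{value}
\lim_{k\to\infty}\frac{\Lambda_k}{\lambda_k}=-\frac{16}{3}\,\pi^{3/2}.
\end{equation}

The proof in \cite{KL18} works in conformal coordinates from the start. It
obtains the spheres from the bubble tree theorem of Chen and Li \cite{CL14}.
It then needs the compactness theory of $W^{2,2}$ conformal immersions, the
$\ve$-regularity theorem of \cite{KS01}, oscillation bounds for the conformal
factor, and the residue of the inverted catenoid. We avoid these tools by
studying the surfaces first and their parametrizations afterwards. The main
step is the estimate
\[
|x-p_k|\,|A(x)|+|\Lambda_k|\le C\qquad\mbox{for }x\in f_k(\Sp^2),
\]
where $p_k$ is a point of maximal curvature. Testing \eqref{EL} with
$|x-p_k|^2$ bounds the second term by the maximum of the first. If that
maximum were unbounded, rescaling would produce two catenoids, while there
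is only enough energy for one. After this the two spheres are found by a
covering argument, and the parametrizations converge by Koebe's theorem.
Like \cite{KL18}, we start from Schygulla's theorem. Besides textbook
analysis, the other inputs are Simon's area and diameter bounds, compactness
under pointwise curvature bounds, and Osserman's characterization of the
catenoid. No result of \cite{KL18} is assumed.

Several ideas are borrowed. From \cite{KL18} we take the identification of
a blowup by its total curvature and embeddedness, the circle averages of the
conformal factor, and the plan of finding the axis and $\Lambda_k$ from a
flux through the waist. Our flux belongs to a special conformal vector
field. It corresponds to the translation flux of the inverted surface used
in \cite{KL18}; see \cite{Ber16,MR17,Mar19} for such conservation laws. The
choice of blowup points by a weighted maximum is a standard device for
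minimal surfaces, see \cite{CS85}.

The variational problem is the case of zero spontaneous curvature in
Helfrich's membrane model \cite{Helf73}, where the neck was observed
numerically \cite{SBL91}. For minimizers among surfaces of revolution it was
analysed by Metsch \cite{Met23}. Scharrer, Schlierf and West \cite{SSW26}
recently classified the bubble trees which arise in positive genus.

\section{The Double Sphere Limit of the Minimizers}

We put $\Sigma_k=f_k(\Sp^2)$, scale to area one and translate so that
$0\in\Sigma_k$. The area measure of $\Sigma_k$ is denoted by $\mu_k$.
Constants $C$ do not depend on $k$, statements are meant for large $k$, and
subsequences are not relabelled. We quote \cite[Thms.~1 and 2]{Schy12} in
the following form.

\begin{thm}[Schygulla]\label{schygulla}
The minimal energy $\beta(\sigma)$ is a decreasing function of $\sigma$, and
$\beta(\sigma)\to8\pi$ as $\sigma\to0$. For a subsequence there is a round
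sphere $\Sp=\partial B_R(y)$ with
\begin{equation}\label{measure}
\mu_k\to2\,\mathcal H^2\llcorner\Sp\qquad\mbox{in }C^0_c(\R^3)'.
\end{equation}
\end{thm}

By Simon \cite[Lemma 1.1 and (1.3)]{Sim93}, the bounds on area and energy
imply
\begin{equation}\label{simon}
\diam\Sigma_k\le C\qquad\mbox{and}\qquad
\mu_k(B_\varrho(x))\le C\varrho^2\quad\mbox{for all }x\in\R^3,\ \varrho>0.
\end{equation}
Thus the $\Sigma_k$ stay in a fixed ball, $\Sp$ has area $1/2$, and
$R^{-2}=8\pi$. The Gau{\ss} equation and the Gau{\ss}--Bonnet theorem give
\begin{equation}\label{total}
\begin{aligned}
\int|A^\circ|^2\,d\mu_k&=2\W(f_k)-8\pi\to8\pi,\\
\int|A|^2\,d\mu_k&=4\W(f_k)-8\pi\to24\pi.
\end{aligned}
\end{equation}
We first note that the Willmore energy does not concentrate.

\begin{lem}\label{noconc}
If $E_k\subset\Sigma_k$ are Borel sets with $\mu_k(E_k)\to0$, then
$\int_{E_k}H^2\,d\mu_k\to0$.
\end{lem}

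\begin{proof}
Integrating $\Delta|x-y|^2=4+2\lan\vec H,x-y\ran$ yields
$\int\lan\vec H,x-y\ran\,d\mu_k=-2$. Therefore
\[
\int\Big|\vec H+\frac{2(x-y)}{R^2}\Big|^2d\mu_k
=4\W(f_k)-\frac8{R^2}+\frac4{R^4}\int|x-y|^2\,d\mu_k .
\]
The right hand side tends to $32\pi-64\pi+32\pi=0$. As $|x-y|\le C$ on
$\Sigma_k$, the lemma follows.
\end{proof}

\section{Estimates for the Curvature and the Multiplier}

We begin by comparing the multiplier with the curvature.

\begin{lem}\label{multiplier}
For every $p\in\Sigma_k$ we have
\[
|\Lambda_k|\le C\Big(1+\max_{x\in\Sigma_k}|x-p|\,|A(x)|\Big).
\]
\end{lem}

\begin{proof}
Multiply \eqref{EL} by $\eta=|x-p|^2$ and integrate by parts:
\[
\Lambda_k\int\eta\,\big(12\sqrt\pi+3\sigma_kH\big)\,d\mu_k
=\int H\Delta\eta\,d\mu_k+\int\eta H|A^\circ|^2\,d\mu_k .
\]
By \eqref{measure} we have $\int\eta\,d\mu_k=R^2+|p-y|^2+o(1)$, uniformly
for bounded $p$. Moreover $\sigma_k\int\eta|H|\,d\mu_k\le C\sigma_k\to0$.
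So the integral on the left is at least $R^2$. The first integral on the
right is bounded because $|\Delta\eta|\le C(1+|H|)$. For the second one use
$\eta|H|\le C|x-p|\,|A|$ and \eqref{total}.
\end{proof}

When we say that maps converge locally smoothly on a surface $M$, they need
only be defined on an increasing sequence of open sets with union $M$. We
use two known facts.

\begin{itemize}
\item[(A)] (Langer \cite{La85}, Breuning \cite[Thm.~1.3]{Br15}.) Let
$M_k\subset\R^3$ be closed surfaces through $0$. Suppose that in each ball
the area and each of the functions $|\nabla^mA|$, $m\ge0$, are bounded
independently of $k$. Then for a subsequence there are a proper immersion
$F:M\to\R^3$ of a surface without boundary, an exhaustion of $M$ by open
sets $O_k$, and diffeomorphisms $F_k:O_k\to M_k\cap B_k(0)$, such that
$\sup_{O_k}|F_k-F|\to0$ and $F_k\to F$ locally smoothly.

\item[(B)] (Osserman \cite[Thms.~9.2 and 9.4]{Oss86}.) A complete,
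connected, orientable minimal immersion into $\R^3$ with
$-4\pi\le\int K\,d\mu<0$ is a catenoid or an Enneper surface, covered once.
\end{itemize}

Recall that a catenoid has $\int K\,d\mu=-4\pi$ and
$\int|A|^2\,d\mu=\int|A^\circ|^2\,d\mu=8\pi$. The maximum of $|A|$ is
$\sqrt2$ divided by the radius of the waist.

\begin{lem}\label{blowup}
Let $q_k\in\Sigma_k$ be points with $\varrho_k:=\sqrt2/|A(q_k)|\to0$. Assume
that there are $d_k>0$ with $d_k/\varrho_k\to\infty$ and
\[
|A|+|\Lambda_k|\le C/\varrho_k\qquad\mbox{on }\Sigma_k\cap B_{d_k}(q_k).
\]
Then for a subsequence there are a catenoid $\Cat\ni0$ with $|A(0)|=\sqrt2$
and embeddings $\psi_k$ of open subsets of $\Cat$ into $\Sigma_k$, such that
$(\psi_k-q_k)/\varrho_k\to\id$ locally smoothly on $\Cat$. In particular,
along this subsequence,
\begin{equation}\label{cost}
\liminf_{k\to\infty}\int_{B_{d_k}(q_k)}|A^\circ|^2\,d\mu_k\ge8\pi .
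\end{equation}
\end{lem}

\begin{proof}
The surfaces $M_k=(\Sigma_k-q_k)/\varrho_k$ have $|A|\le C$ in balls which
exhaust $\R^3$. They satisfy the equation
\[
\Delta H+|A^\circ|^2H
=12\sqrt\pi\,\varrho_k^3\Lambda_k+3\sigma_k\varrho_k^2\Lambda_k\,H,
\]
whose coefficients tend to zero. By elliptic regularity (Lemma
\ref{regularity}) and \eqref{simon} we can apply (A). The points
$F_k^{-1}(0)$ subconverge to some $o\in M$ with $F(o)=0$ and
$|A(o)|=\sqrt2$. Replace $M$ by the component of $o$. It is complete, and it
is orientable since the $M_k$ are.

For fixed $L$ we have $\mu_k(B_{L\varrho_k}(q_k))\to0$. By Lemma
\ref{noconc} and the scale invariance of $\int H^2\,d\mu$, the immersion $F$
is minimal. From \eqref{total} we then get
\[
0<-\int_MK\,d\mu_F=\frac12\int_M|A^\circ|^2\,d\mu_F\le4\pi,
\]
so (B) applies. Enneper's surface has transversal self-intersections, which
would persist for the injective maps $F_k$. Hence $F$ is a diffeomorphism
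onto a catenoid, and we take $\psi_k=q_k+\varrho_k\,F_k\circ F^{-1}$.
\end{proof}

\begin{pro}\label{curvature}
Let $p_k\in\Sigma_k$ be a maximum point of $|A|$. Then
\[
|x-p_k|\,|A(x)|\le C\quad\mbox{for all }x\in\Sigma_k,
\qquad\mbox{and}\qquad|\Lambda_k|\le C.
\]
\end{pro}

\begin{proof}
By Lemma \ref{multiplier} it is enough to prove the first bound. Let $q_k$
be a maximum point of $|x-p_k|\,|A(x)|$ and put $d_k=\frac12|q_k-p_k|\le C$.
If the bound fails, then for a subsequence
\[
d_k|A(p_k)|\ge d_k|A(q_k)|\to\infty .
\]
On $B_{d_k}(q_k)$ we have $|x-p_k|\ge d_k$, and hence $|A|\le2|A(q_k)|$.
Lemma \ref{multiplier} gives $|\Lambda_k|\le C|A(q_k)|\le C|A(p_k)|$. Thus
Lemma \ref{blowup} applies both to $q_k$ and to $p_k$. The balls
$B_{d_k}(q_k)$ and $B_{d_k}(p_k)$ are disjoint, so \eqref{cost} implies
$\limsup\int|A^\circ|^2\,d\mu_k\ge16\pi$. This contradicts \eqref{total}.
\end{proof}

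\section{Construction of the Two Spheres and the Neck}

Passing to a subsequence and translating $\Sigma_k$ and $\Sp$ by a fixed
vector, we may assume $p_k\to0$.

\begin{lem}\label{sheets}
We have $0\in\Sp$ and $|A(p_k)|\to\infty$. There are open spherical caps
$U_k$ exhausting $\Sp\setminus\{0\}$, and embeddings
$\phi_k^0,\phi_k^1:U_k\to\Sigma_k$ with disjoint images, such that
\begin{equation}\label{sheetconv}
\phi^0_k\to\id\quad\mbox{and}\quad\phi^1_k\to\id
\qquad\mbox{locally smoothly on }\Sp\setminus\{0\}.
\end{equation}
Moreover $\vec n\circ\phi_k^0$ converges to the exterior normal of $\Sp$.
\end{lem}

\begin{proof}
Fix $\delta>0$. By Proposition \ref{curvature} and Lemma \ref{regularity},
each point of $\Sigma_k\setminus B_\delta(0)$ has a neighborhood in
$\Sigma_k$ which is a graph over a tangent disk of radius $c(\delta)>0$,
with uniform bounds on all derivatives. As $k\to\infty$, any sequence of
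such graphs subconverges smoothly, and the limit is contained in $\Sp$ by
\eqref{measure}. Consequently the following holds uniformly on
$\Sigma_k\setminus B_\delta(0)$: the distance to $\Sp$ tends to zero, and
the radial projection
\[
P(x)=y+R\,\frac{x-y}{|x-y|}
\]
is a local diffeomorphism to $\Sp$ whose local inverses tend to the identity
with all derivatives.

The surface $\Sigma_k$ is connected and contains $p_k\to0$. So for small
$\delta$ it meets $\partial B_\delta(0)$ when $k$ is large. Hence
$\operatorname{dist}(0,\Sp)\le\delta$ for all small $\delta$, that is,
$0\in\Sp$. In particular $y\notin\Sigma_k$.

Now let $Q\subset\Sp\setminus\{0\}$ be a closed cap centered at the point
$\xi=2y$ opposite to $0$. The cone $P^{-1}(Q)$ misses some ball
$B_\delta(0)$. Thus $P:\Sigma_k\cap P^{-1}(Q)\to Q$ is a finite covering,
and it is trivial because $Q$ is simply connected. Each sheet has area
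$|Q|+o(1)$, and their total area is $2|Q|+o(1)$ by \eqref{measure}. Hence
there are exactly two sheets. Let $\phi_k^0$ be the inverse of $P$ on the
sheet farther from $y$, and $\phi_k^1$ the inverse on the other one. A ray
from $y$ does not meet $\Sigma_k$ beyond the farther sheet, so $\vec n$
points away from $y$ on that sheet. Letting $Q$ grow slowly with $k$ we
obtain the caps $U_k$.

Finally, suppose that $|A(p_k)|$ is bounded along a subsequence. Then no
ball has to be removed, and the same argument works for $Q=\Sp$. It splits
$\Sigma_k$ into two components, which is impossible.
\end{proof}

We can now define the size of the neck by
\[
\lambda_k=\sqrt2/|A(p_k)|\to0 .
\]
Apply Lemma \ref{blowup} with $q_k=p_k$ and $d_k=1$. The resulting catenoid
has $\max|A|=\sqrt2$, so its waist has radius one. Let $c$ be the center of
the waist. We translate $\Sigma_k$, together with $\phi_k^0$ and $\phi_k^1$,
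by $-(p_k+\lambda_kc)$. This vector tends to zero, so \eqref{measure} and
the conclusions of Lemma \ref{sheets} remain valid. We now have a catenoid
$\Cat$ whose waist $\gamma$ is a unit circle centered at $0$, and embeddings
$\phi_k^2:V_k\to\Sigma_k$ of domains exhausting $\Cat$, with
\begin{equation}\label{neckconv}
\lambda_k^{-1}\phi_k^2\to\id\qquad\mbox{locally smoothly on }\Cat .
\end{equation}
On compact sets $\phi_k^2$ tends to $0$, while $\phi^0_k$ and $\phi^1_k$
stay away from $0$. By letting $U_k$ and $V_k$ grow more slowly, we may
therefore assume that
\begin{equation}\label{disjoint}
\phi_k^0(U_k),\quad\phi_k^1(U_k),\quad\phi_k^2(V_k)
\qquad\mbox{are pairwise disjoint.}
\end{equation}
Since $\Sigma_k$ has area one, \eqref{sheetconv} implies
\begin{equation}\label{halves}
\mu_k\big(\phi_k^i(U_k)\big)\to\frac12\qquad\mbox{for }i=0,1.
\end{equation}

\begin{lem}\label{separate}
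The curve $\gamma_k=\phi_k^2(\gamma)$ separates $\phi_k^0(U_k)$ from
$\phi_k^1(U_k)$ in $\Sigma_k$.
\end{lem}

\begin{proof}
The curve divides $\Sigma_k$ into two disks, and each of the two connected
sets lies in one of them. Suppose both lie in the same disk for infinitely
many $k$. Then the other disk $E_k$ has $\mu_k(E_k)\to0$ by \eqref{halves}.
As $\gamma$ is a geodesic of $\Cat$, the total geodesic curvature of
$\gamma_k$ tends to zero. The Gau{\ss}--Bonnet theorem and Lemma
\ref{noconc} give the contradiction
\[
2\pi+o(1)=\int_{E_k}K\,d\mu_k\le\frac14\int_{E_k}H^2\,d\mu_k\to0 .
\qedhere
\]
\end{proof}

We turn to the parametrizations. Let $w_k=f_k^{-1}:\Sigma_k\to\hat\C$. After
composing $f_k$ with a M\"obius transformation we have
\[
w_k(\phi_k^0(\xi))=\infty\qquad\mbox{and}\qquad w_k(\phi_k^1(\xi))=0 .
\]
Fix $\zeta\in\gamma$ and consider the maps
\[
v_k^0=\frac1{w_k\circ\phi_k^0},\qquad
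v_k^1=\frac{w_k\circ\phi_k^1}{r_k},\qquad
v_k^2=\frac{w_k\circ\phi_k^2}{t_k}.
\]
We are still free to multiply $w_k$ by a constant. We choose this constant,
and then $r_k,t_k>0$, so that
\[
|dv_k^0(\xi)|=|dv_k^1(\xi)|=|dv_k^2(\zeta)|=1 .
\]
The three maps are injective. By \eqref{disjoint} they take values in $\C$,
and $v_k^2$ omits $0$. By \eqref{sheetconv} and \eqref{neckconv} they are
conformal for metrics which converge locally smoothly to those of
$\Sp\setminus\{0\}$ and $\Cat$, respectively. Normalized univalent functions
form a compact family (Lemma \ref{koebe}). So for a subsequence, $v_k^0$,
$v_k^1$ and $v_k^2-v_k^2(\zeta)$ converge to injective conformal maps. By
Lemma \ref{separate} the Jordan curve $v_k^2(\gamma)$ encloses $0$, whence
\[
|v_k^2(\zeta)|\le\diam v_k^2(\gamma)\le C.
\]
We may thus assume that $v_k^i\to v^i$ and $(v_k^i)^{-1}\to(v^i)^{-1}$
locally smoothly for $i=0,1,2$. Each value of $v^2$ is a value of $v_k^2$
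for large $k$, so $v^2$ omits $0$.

The surfaces $\Sp\setminus\{0\}$ and $\Cat$ are conformally equivalent to
$\C$ and $\C\setminus\{0\}$, and an injective holomorphic function on either
domain is a M\"obius transformation. Hence $v^0$ and $v^1$ extend to
conformal diffeomorphisms $\Sp\to\hat\C$ sending $0$ to $\infty$, and $v^2$
maps $\Cat$ onto $\C\setminus\{0\}$. We conclude that
\begin{align*}
f_k(z)&=\phi_k^0\circ(v_k^0)^{-1}(1/z)\ \to\ (v^0)^{-1}(1/z)=:f^0(z),\\
f_k(r_kz)&=\phi_k^1\circ(v_k^1)^{-1}(z)\ \to\ (v^1)^{-1}(z)=:f^1(z),\\
\lambda_k^{-1}f_k(t_kz)&=\lambda_k^{-1}\phi_k^2\circ(v_k^2)^{-1}(z)\ \to\
(v^2)^{-1}(z)=:f^2(z),
\end{align*}
locally smoothly on $\hat\C\setminus\{0\}$, $\C$ and $\C\setminus\{0\}$,
respectively. For fixed $L>1$ and large $k$, the sets
\begin{equation}\label{regions}
\{|z|\ge1/L\},\qquad\{|z|\le Lr_k\},\qquad\{t_k/L\le|z|\le Lt_k\}
\end{equation}
are mapped by $f_k$ into the three sets in \eqref{disjoint}. They are
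therefore disjoint, and as $L$ is arbitrary,
\begin{equation}\label{order}
t_k\to0\qquad\mbox{and}\qquad r_k/t_k\to0 .
\end{equation}
This proves statements (1)--(5) of Theorem \ref{main}, except that we have
yet to show that $y$ lies on the axis of $\Cat$. Each $f^i$ has
$\int|A|^2\,d\mu=8\pi$, so (6) follows from \eqref{total}.

\section{Asymptotics of the Scales and the Multiplier}

The relation between the scales is read off from the Gau{\ss} curvature.

\begin{lem}
We have $(\log t_k:\log\lambda_k:\log r_k)\to(1:1:2)$.
\end{lem}

\begin{proof}
Write the metric induced by $f_k$ on $\C$ as $e^{2u_k}|dz|^2$, and put
\[
m_k(s)=s+\frac1{2\pi}\int_0^{2\pi}u_k(e^{s+i\theta})\,d\theta .
\]
By the convergence in (2), (3) and (5) near the unit circle,
\begin{equation}\label{endpoints}
|m_k(0)|+|m_k(\log r_k)|+|m_k(\log t_k)-\log\lambda_k|\le C.
\end{equation}
Integrating $-\Delta_{\R^2}u_k=Ke^{2u_k}$ over a disk gives
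\[
m_k'(s)=1-\frac1{2\pi}\int_{\{|z|<e^s\}}K\,d\mu_{f_k}.
\]
Since $|K|\le\frac12|A|^2$, we have $|m_k'|\le C$.

Let $\ve>0$, and choose first $L$ and then $k$ large. The integrals of $K$
over the second and third set in \eqref{regions} are within $\ve$ of $4\pi$
and $-4\pi$, respectively. By (6), the integral of $|K|$ over the complement
of all three sets is less than $\ve$. Hence
\begin{align*}
|m_k'(s)+1|&\le\ve\qquad\mbox{if }Lr_k\le e^s\le t_k/L,\\
|m_k'(s)-1|&\le\ve\qquad\mbox{if }Lt_k\le e^s\le1/L.
\end{align*}
We integrate over $[\log r_k,\log t_k]$ and over $[\log t_k,0]$, and obtain
from \eqref{endpoints}
\begin{align*}
|\log\lambda_k-\log(r_k/t_k)|&\le\ve\,|\log(r_k/t_k)|+C(\ve),\\
|\log\lambda_k-\log t_k|&\le\ve\,|\log t_k|+C(\ve).
\end{align*}
By \eqref{order}, both $\log(r_k/t_k)/\log\lambda_k$ and
$\log t_k/\log\lambda_k$ tend to $1$.
\end{proof}

For the axis and the multiplier we use the conservation law associated with
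special conformal transformations, compare \cite{MR17,Mar19}. We include its
short derivation.

\begin{lem}\label{noether}
For $a\in\R^3$ let $X(x)=2\lan a,x\ran x-|x|^2a$ and
$\varphi=\lan X,\vec n\ran$. On any oriented surface in $\R^3$ we have
$\varphi\,(\Delta H+|A^\circ|^2H)=\Div J$, where
\[
J=\varphi\nabla H-H\nabla\varphi-\tfrac12H^2X^\top-4a^\top .
\]
\end{lem}

\begin{proof}
Put $h=2\lan a,x\ran$. Then $DX-h\,{\rm Id}$ is skew symmetric, and
$D^2X(v,v)=4\lan a,v\ran v-2|v|^2a$. For the Laplacian of the surface and an
orthonormal tangent frame $e_1,e_2$ this gives
\[
\lan\Delta X,\vec n\ran=hH-4\lan a,\vec n\ran,\qquad
\sum_{i}\lan D_{e_i}X,D_{e_i}\vec n\ran=-hH .
\]
The Codazzi equations imply $\Delta\vec n=-|A|^2\vec n-\nabla H$, and so
\[
-\Delta\varphi=|A|^2\varphi+\lan X,\nabla H\ran+hH+4\lan a,\vec n\ran .
\]
Moreover $\Div X^\top=2h+H\varphi$ and $\Div a^\top=H\lan a,\vec n\ran$.
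Inserting these three formulas in
\[
\Div J=\varphi\Delta H-H\Delta\varphi-H\lan X,\nabla H\ran
-\tfrac12H^2\Div X^\top-4\Div a^\top
\]
leaves $\varphi\,(\Delta H+|A|^2H-\frac12H^3)$, as claimed.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $D_k\subset\Sigma_k$ be the disk bounded by $\gamma_k$ which contains
$\phi_k^0(U_k)$, and let $\nu$ be its exterior conormal. By \eqref{EL} and
Lemma \ref{noether},
\begin{equation}\label{flux}
\frac{\Lambda_k}{\lambda_k}\int_{D_k}\big(12\sqrt\pi+3\sigma_kH\big)
\lan X,\vec n\ran\,d\mu_k
=\frac1{\lambda_k}\int_{\gamma_k}\lan J,\nu\ran\,ds .
\end{equation}

The vector $J$ is unchanged when the surface is dilated about the origin.
Thus the right hand side is the flux of $J$ through
$\lambda_k^{-1}\gamma_k$ on the surface $\lambda_k^{-1}\Sigma_k$. On $\Cat$
we have $J=-4a^\top$, and the conormal along $\gamma$ is constant and
parallel to the axis. By \eqref{neckconv}, for a subsequence $\nu$ converges
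to a unit vector $e$ spanning the axis, and the right hand side of
\eqref{flux} tends to $-8\pi\lan a,e\ran$.

By Lemma \ref{separate} and \eqref{halves}, the area of
$D_k\setminus\phi_k^0(U_k)$ tends to zero. Also
$\sigma_k\int|H|\,d\mu_k\to0$. By Lemma \ref{sheets} and \eqref{halves}, the
integral on the left of \eqref{flux} therefore tends to $12\sqrt\pi$ times
\[
\int_{\Sp}\lan X,\vec n\ran\,d\mathcal H^2
=\int_{B_R(y)}6\lan a,x\ran\,dx=8\pi R^3\lan a,y\ran=R\,\lan a,y\ran .
\]
Here $|y|=R$ because $0\in\Sp$. Taking $a=y$ we see that
$\Lambda_k/\lambda_k$ has a finite limit $\ell$, which completes (7). As $a$
is arbitrary, we get
\[
12\sqrt\pi\,R\,\ell\,y=-8\pi e .
\]
So $y$ lies on the axis $\R e$ of $\Cat$, which completes (5).
\end{proof}

The last equation gives
$|\ell|=8\pi/(12\sqrt\pi R^2)=\frac{16}3\pi^{3/2}$. If $\Lambda_k$ were
positive, a variation with $\delta\sigma<0$ would lower both $\sigma$ and
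$\W$, contrary to the monotonicity of $\beta$ in Theorem \ref{schygulla}.
Hence $\ell\le0$, and \eqref{value} follows.

\section{Appendix}

For completeness we prove the two routine lemmas used above. The first is
the usual elliptic bootstrap, which also appears in \cite{KL18}. Note that
the pointwise bound on the curvature is a hypothesis here.

\begin{lem}\label{regularity}
Let $\Sigma\subset\R^3$ be a closed surface satisfying
$\Delta H+|A^\circ|^2H=c_1+c_2H$, where $|c_1|+|c_2|\le L$. Let $x\in\Sigma$
and assume $|A|\le L$ on $\Sigma\cap B_{1/L}(x)$. Then a neighborhood of $x$
in $\Sigma$ is the graph of a function $u$ over a tangent disk with center
$x$ and radius $c(L)>0$, and $\|u\|_{C^m}\le C(m,L)$ for all $m$.
\end{lem}

\begin{proof}
The curvature bound yields such a graph with $\|u\|_{C^2}\le C(L)$, see
\cite{La85}. In graph coordinates $g_{ij}=\delta_{ij}+\partial_iu\,
\partial_ju$, and
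\begin{align*}
g^{ij}\big(\partial^2_{ij}H-\Gamma_{ij}^l\,\partial_lH\big)
&=c_1+c_2H-|A^\circ|^2H,\\
g^{ij}\partial^2_{ij}u&=\pm H\sqrt{1+|Du|^2}.
\end{align*}
We apply interior $L^p$ and Schauder estimates \cite[Chs.~6 and 9]{GT}. The
$g^{ij}$ are Lipschitz, while $\Gamma^l_{ij}$, $H$ and the right hand sides
are bounded. So the first equation bounds $H$ in
$W^{2,p}\subset C^{1,\alpha}$, and then the second bounds $u$ in
$C^{2,\alpha}$. Given a bound for $u$ in $C^{m,\alpha}$ with $m\ge2$, the
first equation bounds $H$ in $C^{m,\alpha}$, and the second bounds $u$ in
$C^{m+1,\alpha}$. The claim follows by induction.
\end{proof}

The second lemma is the compactness of normalized univalent functions,
stated for a converging sequence of metrics. Conformal maps are allowed to
reverse the orientation.

\begin{lem}\label{koebe}
Let $(M,g)$ be a connected surface, $\xi\in M$, and let $g_k\to g$ locally
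smoothly. Let $v_k$ be injective $g_k$-conformal maps from domains
exhausting $M$ into $\C$, with $v_k(\xi)=0$ and $|dv_k(\xi)|_g=1$. Then a
subsequence converges locally smoothly to an injective conformal immersion
$v:M\to\C$. Each compact subset of $v(M)$ lies in the image of $v_k$ for
large $k$, and $v_k^{-1}\to v^{-1}$ locally smoothly on $v(M)$.
\end{lem}

\begin{proof}
On a small closed disk with $g$-isothermal coordinates $x_1,x_2$, take the
$g_k$-harmonic function with boundary values $x_1$, and its harmonic
conjugate normalized to agree with $x_2$ at the center. By Schauder
estimates these functions converge smoothly to $x_1,x_2$. Hence they are
$g_k$-isothermal coordinates for large $k$, and in them $v_k$ or $\bar v_k$
is a univalent holomorphic function.

Koebe's distortion theorem \cite[Ch.~2]{Dur83} says that a univalent
function $h$ on the unit disk satisfies $C^{-1}\le|h'(z)/h'(0)|\le C$ for
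$|z|\le\frac12$, with a universal constant $C$. Applying it along chains of
disks starting at $\xi$, we find that $|dv_k|$ is bounded above and away
from zero on compact sets. By Montel's theorem a subsequence converges
locally smoothly to a conformal local diffeomorphism $v$.

By the inverse function theorem, for every neighborhood $O$ of a point
$x\in M$, the sets $v_k(O)$ contain a fixed neighborhood of $v(x)$ for large
$k$, on which the inverses converge smoothly. Since the $v_k$ are injective,
this implies that $v$ is injective, and it gives the remaining assertions.
\end{proof}

\end{document}
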